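# A short proof of the oracle property for penalized spline estimation with longitudinal/clustered data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the oracle property stated by Ma, Song and Wang for penalized spline estimation in additive partially linear models with clustered data. A fourth-moment calculation compares the empirical and theoretical norms on the whole model space, and the Pythagorean theorem then reduces the problem to a quadratic in fixed dimension. The same argument yields the asymptotic normality of the unpenalized estimator and a sharper rate for the nonparametric components. It covers the full stated range of smoothness. Two conditions that the original proof uses tacitly are made explicit, and examples show that neither can be dropped.

## 1. Introduction

Additive partially linear models combine a linear predictor with a sum of unknown univariate functions, and their asymptotic theory has received much attention; see Li [14] for independent data, and Carroll *et al.* [4], Ma, Song and Wang [15], Cheng, Zhou and Huang [7] and Wang *et al.* [18] for clustered data. Our subject is the main result of [15], the oracle property of a penalized spline estimator.

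Suppose that $n$ independent clusters are observed, the $i$th of size $m_i\le M$, and that

$$
Y_{ij}=X_{ij}^{\mathrm T}\beta_0+\sum_{l=1}^{d_2}\eta_l(Z_{ijl})+\varepsilon_{ij},\qquad 1\le j\le m_i,\quad 1\le i\le n. \tag{1}
$$

Here $X_{ij}\in\mathbb R^{d_1}$ has one coordinate equal to $1$, and $Z_{ij}\in[0,1]^{d_2}$. Each $Z_{ijl}$ is distributed as $Z_l$, and $E\eta_l(Z_l)=0$. Given the covariates, the error vector of cluster $i$ is $N(0,\Sigma_i)$. The clusters need not be identically distributed.

The main difficulty is to show that the residuals from regressing $X$ on splines in $Z$ are close to their population counterparts. If the latter have conditional mean zero given $Z$, a trace computation suffices; see Donald and Newey [9] and Cattaneo, Jansson and Newey [5]. In model (1) they are only orthogonal to additive functions, and one compares empirical and theoretical norms instead, as Huang, Zhang and Zhou [12] did for $d_2=1$. Ma, Song and Wang [15] combine this comparison with eigenvalue bounds for B-spline Gram matrices and a block inversion. Their argument takes eight lemmas, of which one is referred to [12] and six to a supplement. Cheng, Zhou and Huang [7] allow a link function and non-normal errors, and develop empirical process bounds for the purpose. Both arguments need $J_n^2/n\to0$, where $J_n$ is the number of basis functions. Belloni *et al.* [1] and Chen and Christensen [6] relax this requirement in series regression by matrix concentration inequalities.

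We compare the two norms once, on the space containing both the linear terms and the splines, by computing the fourth moment of one random matrix. The Pythagorean theorem then gives the convergence of the residuals in a single display. What remains is a quadratic whose linear term is, up to a negligible bias, conditionally normal. We need no B-spline basis, block inversion, exponential inequality, entropy bound or central limit theorem. Apart from textbook analysis and probability, we quote only the order of spline approximation.

The ingredients are known separately. Comparing the norms of spline residuals is the approach of [12] and [15]. Our first lemma is an inequality of the type of Stone [16], obtained by a compactness argument familiar from Breiman and Friedman [2]. The fourth-moment calculation is a low-order case of the trace moment method; see Tropp [17]. The treatment of the penalty follows Fan and Li [10], with the device of minimizing over the true submodel and then checking the other directions, as in Kim, Choi and Oh [13].

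Section 2 defines the estimators, and Section 3 states the assumptions and theorems. Section 4 contains a brief discussion. All proofs are in the Appendix.

## 2. Penalized spline estimation

Let $Y_i$, $X_i$ and $Z_i$ collect the observations of cluster $i$ in rows, and let $n_{\mathrm T}=\sum_i m_i$. The working covariance matrices $V_i=V_i(X_i,Z_i)$ are given. The true covariance $\Sigma_i$ may also depend on $(X_i,Z_i)$.

Let $\mathcal H$ be the space of functions $\phi(z)=\sum_l\phi_l(z_l)$ with $\phi_l\in L_2[0,1]$ and $E\phi_l(Z_l)=0$. Let $G_n^0\subset\mathcal H$ consist of those whose components are splines of degree $q\ge1$ with $N_n$ equally spaced interior knots, and put $J_n=N_n+q+1$. The profiled criterion is

$$
Q(\beta)=\min_{g\in G_n^0}\frac12\sum_{i=1}^n\{Y_i-X_i\beta-g(Z_i)\}^{\mathrm T}V_i^{-1}\{Y_i-X_i\beta-g(Z_i)\}. \tag{2}
$$

Denote its minimizer by $\hat\beta$ and the corresponding spline by $\hat g=\sum_l\hat g_l$. The estimator of $\eta_l$ is $\hat\eta_l=\hat g_l-n_{\mathrm T}^{-1}\sum_{i,j}\hat g_l(Z_{ijl})$.

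The penalized criterion is

$$
Q_{\mathcal P}(\beta)=Q(\beta)+n_{\mathrm T}\sum_{k=1}^{d_1}p_k(|\beta_k|), \tag{3}
$$

where $p_k=p_{\lambda_k}$ and $\lambda_k=\lambda_{kn}$. Each penalty is nonnegative, vanishes at $0$ and is differentiable on $(0,\infty)$. The leading examples are the hard thresholding penalty, with $p_\lambda'(t)=2(\lambda-t)_+$, and the SCAD penalty of Fan and Li [10], with $p_\lambda'(t)=\min\{\lambda,(a\lambda-t)_+/(a-1)\}$ for some $a>2$.

We label the coordinates so that $\beta_{k0}\ne0$ exactly when $k\le r$. Subscripts $(1)$ and $(2)$ denote the first $r$ and the remaining coordinates of a vector.

## 3. Asymptotic properties of the estimators

### 3.1. Assumptions

Let $X_i^{(k)}$ be the $k$th column of $X_i$, and let $\psi_k^*$ minimize

$$
\sum_{i=1}^nE\big[\{X_i^{(k)}-\psi(Z_i)\}^{\mathrm T}V_i^{-1}\{X_i^{(k)}-\psi(Z_i)\}\big]
$$

over $\psi\in\mathcal H$. The assumptions of [15] are the following, with all bounds uniform in $i$, $j$ and $n$.

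- **(A1)** The density $f_l$ of $Z_l$ and the density $f_{ll'}$ of $(Z_{ijl},Z_{ijl'})$, $l\neq l'$, lie between two positive constants on $[0,1]$ and $[0,1]^2$, respectively.
- **(A2)** The $X_{ij}$ are bounded, and the eigenvalues of $E(X_{ij}X_{ij}^{\mathrm T}\mid Z_{ij})$ lie between two positive constants.
- **(A3)** The eigenvalues of $\Sigma_i$ lie between two positive constants.
- **(A4)** The eigenvalues of $V_i$ lie between two positive constants.
- **(A5)** The $\eta_l$ and the components of the $\psi_k^*$ belong to $C^{(p)}[0,1]$ for an integer $1\le p\le q+1$, and $J_n$ is of exact order $n^{1/(2p)}\log n$.

The notation of [15] treats $\psi_k^*$ as fixed. We allow it to vary with $n$, provided the $C^{(p)}$ norms of its components stay bounded.

The proofs in [15] also rely on two conditions that are not listed there.

- **(B1)** The additive components are identifiable: if $\phi\in\mathcal H$ and $\phi(Z_{ij})=0$ almost surely, then every $\phi_l$ vanishes almost everywhere.
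- **(B2)** For $k\le r$ and every sequence $t_n\to0$,
$$p_k'(|\beta_{k0}|+t_n)=p_k'(|\beta_{k0}|)+\{p_k''(|\beta_{k0}|)+o(1)\}t_n .$$

Condition (B1), the absence of exact concurvity in the language of Buja, Hastie and Tibshirani [3], is implicit in the eigenvalue bound of [15, Lemma A.2]. It follows from (A1) when $d_2\le2$, and it holds for any $d_2$ if $Z_{ij}$ has a positive density on the cube.

Condition (B2) is used in [15] when $p_k''$ at an intermediate point is replaced by its value at $|\beta_{k0}|$; Fan and Peng [11] impose a Lipschitz version. It holds for both penalties above when $\lambda_k\to0$. Section A.5 shows that the oracle property is false if either condition is omitted.

### 3.2. Asymptotic properties for the unpenalized estimators

Let $\tilde X_i$ have columns $X_i^{(k)}-\psi_k^*(Z_i)$, and define

$$
\tilde A=\frac1n\sum_{i=1}^nE(\tilde X_i^{\mathrm T}V_i^{-1}\tilde X_i),\qquad
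\tilde B=\frac1n\sum_{i=1}^nE(\tilde X_i^{\mathrm T}V_i^{-1}\Sigma_iV_i^{-1}\tilde X_i).
$$

These matrices may depend on $n$, so $U_n\to N(0,\Omega)$ will mean that $\Omega^{-1/2}U_n$ converges in distribution to $N(0,I)$.

**Theorem 1.** *Under (A1)–(A5) and (B1), $\sqrt n(\hat\beta-\beta_0)\to N(0,\tilde A^{-1}\tilde B\tilde A^{-1})$.*

**Theorem 2.** *Under (A1)–(A5) and (B1), $|\hat\eta_l-\eta_l|_{L_2}^2=O_P(J_n^{-2p}+J_n/n)$ for every $l$.*

*Remark 1.* The rate in [15] has $J_n^{1-2p}$ in place of $J_n^{-2p}$. Also, the bound in [15, Lemma A.1] tends to zero only if $J_n^2\log n/n\to0$, which fails under (A5) when $p=1$. Our proofs include that case.

### 3.3. Sampling properties for the penalized estimators

Put $a_n=\max_{k\le r}|p_k'(|\beta_{k0}|)|$ and $w_n=\max_{k\le r}|p_k''(|\beta_{k0}|)|$.

**Theorem 3.** *Assume (A1)–(A5), (B1) and (B2), and let $a_n\to0$ and $w_n\to0$. With probability tending to one, $Q_{\mathcal P}$ has a local minimizer $\hat\beta^{\mathrm P}$, and it can be chosen so that $\hat\beta^{\mathrm P}-\beta_0=O_P(n^{-1/2}+a_n)$.*

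Let $\kappa_n$ have entries $\kappa_{nk}=p_k'(|\beta_{k0}|)\operatorname{sgn}(\beta_{k0})$, and let $\Sigma_\lambda$ be diagonal with entries $p_k''(|\beta_{k0}|)$, for $k\le r$. Write $\tilde A_1$ and $\tilde B_1$ for the leading $r\times r$ blocks of $\tilde A$ and $\tilde B$, and put $\bar m=n_{\mathrm T}/n\in[1,M]$. The main theorem concerns the $\sqrt n$-consistent case of Theorem 3.

**Theorem 4.** *Let the conditions of Theorem 3 hold with $a_n=O(n^{-1/2})$. Suppose that, for $k>r$,*

$$
\sqrt n\lambda_k\to\infty,\qquad \liminf_{n\to\infty}\ \liminf_{t\to0^+}\ p_k'(t)/\lambda_k>0. \tag{4}
$$

*(i) The $\sqrt n$-consistent local minimizer in Theorem 3 can be chosen so that $P(\hat\beta^{\mathrm P}_{(2)}=0)\to1$ and*

$$
\sqrt n(\tilde A_1+\bar m\Sigma_\lambda)\Big[\hat\beta^{\mathrm P}_{(1)}-\beta_{0(1)}+(\tilde A_1+\bar m\Sigma_\lambda)^{-1}\bar m\kappa_n\Big]\to N(0,\tilde B_1). \tag{5}
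$$

*(ii) Suppose in addition that $\liminf_n\inf_{0<t\le C/\sqrt n}p_k'(t)/\lambda_k>0$ for all $C>0$ and $k>r$. Then every $\sqrt n$-consistent local minimizer has both properties.*

*Remark 2.* Part (i) is Theorem 4 of [15] with its normalization corrected. The printed statement omits the factor $n^{-1}$ from $\tilde A_1$ and $\tilde B_1$. It also omits $\bar m$, which comes from the multiplier $n_{\mathrm T}$ in (3) and has no effect when $\sqrt n a_n\to0$. In $\tilde B_1$ it conditions the variance of $Y_i$ on $Z_i$ and the active covariates only. This gives the same matrix when $\Sigma_i$ is nonrandom, and more generally when $\Sigma_i$ or $V_i$ does not involve the inactive covariates. The condition $a_n=O(n^{-1/2})$ is implied by the $\sqrt n$-consistency assumed there; see Section A.4.

*Remark 3.* For the SCAD and hard thresholding penalties with $\lambda_k\to0$ and $\sqrt n\lambda_k\to\infty$, part (ii) applies, and $\kappa_n$ and $\Sigma_\lambda$ vanish for large $n$. For general penalties, (4) alone does not give the conclusion of (ii); see Section A.5.

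## 4. Discussion

The choice of $J_n$ enters the proofs only through $J_n^3/n^2\to0$ and $nJ_n^{-2p}\to0$. The first condition makes the two norms agree, and the second removes the bias. As in [15], the dimensions are fixed and the working covariances are treated as given.

Normality of the errors is used only for the vector $\xi_n$ in the proof of Theorem 1. It can be replaced by conditional mean zero and bounded conditional third absolute moments. Indeed, Lemma A.3 shows that substituting $\tilde X_i$ for $\hat X_i$ changes $\xi_n$ by a term with conditional variance $o_P(1)$, and Lyapunov's theorem applies to the resulting independent sum.

## Appendix

Throughout, $c$ and $C$ are positive constants not depending on $n$, and $|\cdot|$ is the Euclidean norm. We identify a function $f(x,z)$ with its vector of values at the design points, and write $f_i$ for the block of cluster $i$. Define

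$$
\langle f,g\rangle_n=\frac1n\sum_{i=1}^nf_i^{\mathrm T}V_i^{-1}g_i,\qquad \|f\|_n^2=\langle f,f\rangle_n,\qquad \|f\|^2=E\|f\|_n^2 .
$$

If $f$ depends on the data, $\|f\|$ is computed with the function held fixed. By (A4), $\|f\|_n^2$ is within constant factors of $n^{-1}\sum_i|f_i|^2$.

Let $\Pi$ be the orthogonal projection onto $G_n^0$ for $\langle\cdot,\cdot\rangle_n$. For the coordinate function $x_k$, put

$$
\hat x_k=x_k-\Pi x_k,\qquad \tilde x_k=x_k-\psi_k^* .
$$

Thus $\hat x_k$ minimizes $\|\cdot\|_n$ over $x_k+G_n^0$, while $\tilde x_k$ minimizes $\|\cdot\|$ over the larger set $x_k+\mathcal H$.

We use the following result (de Boor [8, Chapter XII, Theorem 6]). If $\phi\in C^{(p)}[0,1]$ and $1\le p\le q+1$, some spline $s$ of degree $q$ on our knots satisfies $\sup|\phi-s|\le C_q(N_n+1)^{-p}\sup|\phi^{(p)}|$. When $\phi$ is centered, centering $s$ at most doubles the error. Hence, with $\eta=\sum_l\eta_l$, there are nonrandom $\tilde\eta,g_k\in G_n^0$ such that, component by component,

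$$
\sup|\eta-\tilde\eta|+\sup|\psi_k^*-g_k|=O(J_n^{-p})=o(n^{-1/2}). \tag{A.1}
$$

### A.1. Proof of Theorem 1

**Lemma A.1.** *For all $b\in\mathbb R^{d_1}$ and $\phi\in\mathcal H$, $\ \|x^{\mathrm T}b+\phi\|^2\ge c\big(|b|^2+\sum_l|\phi_l|_{L_2}^2\big)$.*

*Proof.* Write $(X,Z)=(X_{ij},Z_{ij})$, and let $e$ be the unit vector of the intercept. Then $X^{\mathrm T}b+\phi(Z)=X^{\mathrm T}\{b+\phi(Z)e\}$. Conditioning on $Z$ and using (A2) and $E\phi(Z)=0$, we get

$$
E\{X^{\mathrm T}b+\phi(Z)\}^2\ge cE|b+\phi(Z)e|^2=c\{|b|^2+E\phi(Z)^2\}.
$$

By (A1) and (A4), it remains to show that $E\phi(Z)^2\ge c\sum_lE\phi_l(Z_l)^2$. Both sides involve only $f_l$ and $f_{ll'}$, so they do not depend on $i$, $j$ or $n$.

If this fails, there is a sequence in $\mathcal H$ along which $\sum_lE\phi_l^2=1$ and $\sum_{l\ne l'}E\phi_l\phi_{l'}\to-1$. Pass to a subsequence on which each component converges weakly in $L_2[0,1]$. The products $\phi_l(s)\phi_{l'}(t)$ then converge weakly in $L_2([0,1]^2)$, as one sees by testing against product functions, and $f_{ll'}$ belongs to that space. So the limit is centered and satisfies $\sum_lE\phi_l^2\le1$ and $\sum_{l\ne l'}E\phi_l\phi_{l'}=-1$. Its components are not all zero, yet $E\phi(Z)^2\le0$. This contradicts (B1). ∎

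Let $\mathcal M_n=\{x^{\mathrm T}b+g:b\in\mathbb R^{d_1},\,g\in G_n^0\}$. Its dimension is $K\le CJ_n$, and $\|\cdot\|$ is a norm on it by Lemma A.1.

**Lemma A.2.** *We have $\rho_n:=\sup\{|\,\|f\|_n^2-1|:f\in\mathcal M_n,\ \|f\|=1\}=o_P(1)$.*

*Proof.* A polynomial of degree at most $q$ on an interval of length $h$ has squared supremum at most $C/h$ times the integral of its square, by rescaling to $[0,1]$. Hence each component of $g\in G_n^0$ satisfies $\sup g_l^2\le CJ_n|g_l|^2_{L_2}$. With Lemma A.1, (A2) and (A4), this gives

$$
n^{-1}f_i^{\mathrm T}V_i^{-1}f_i\le\delta\|f\|^2\quad\text{for all }f\in\mathcal M_n,\qquad\text{where }\delta=CJ_n/n .
$$

Let $W_i$ be the matrix of the quadratic form on the left in a $\|\cdot\|$-orthonormal basis of $\mathcal M_n$. The $W_i$ are independent, $0\le W_i\le\delta I$ and $\sum_iEW_i=I$. Put $D_i=W_i-EW_i$. Then $\rho_n$ is the spectral norm of $\sum_iD_i$, and

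$$
D_i^2\le\delta^2I,\qquad \Gamma:=\sum_iED_i^2\le\sum_iEW_i^2\le\delta I .
$$

In the expansion of $\operatorname{tr}(\sum_iD_i)^4$, a term in which some index occurs exactly once has mean zero. Also, $\operatorname{tr}(D_iD_jD_iD_j)\le\operatorname{tr}(D_i^2D_j^2)$ by the Cauchy–Schwarz inequality. Therefore

$$
E\rho_n^4\le\sum_iE\operatorname{tr}D_i^4+3\sum_{i\ne j}\operatorname{tr}(ED_i^2\,ED_j^2)
\le\delta^2\operatorname{tr}\Gamma+3\operatorname{tr}\Gamma^2\le K(\delta^3+3\delta^2).
$$

The last bound is $O(J_n^3/n^2)$, which is $O(n^{-1/2}\log^3n)$ for every $p\ge1$. ∎

On the event $\{\rho_n<1\}$, $\|\cdot\|_n$ is a norm on $\mathcal M_n$. Thus $\hat\beta$ and $\hat g$ are unique with probability tending to one.

**Lemma A.3.** *For every $k$, $\|\hat x_k-\tilde x_k\|_n=o_P(1)$.*

*Proof.* Let $v=x_k-g_k$. By (A.1), $v-\tilde x_k\to0$ uniformly. Both $v$ and $\hat x_k$ lie in $\mathcal M_n$, and their difference lies in $G_n^0$, so it is orthogonal to $\hat x_k$. Moreover, $\|\hat x_k\|\ge\|\tilde x_k\|$ by the minimizing property of $\tilde x_k$. On $\{\rho_n<1\}$, the Pythagorean theorem gives

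$$
\|v-\hat x_k\|_n^2=\|v\|_n^2-\|\hat x_k\|_n^2\le(1+\rho_n)\|v\|^2-(1-\rho_n)\|\tilde x_k\|^2 .
$$

The right side is $o_P(1)$, since $\|v\|-\|\tilde x_k\|\to0$ and $\|\tilde x_k\|\le\|x_k\|\le C$. ∎

*Proof of Theorem 1.* The $\tilde X_i$ are bounded, and $b^{\mathrm T}\tilde Ab=\|\sum_kb_k\tilde x_k\|^2\ge c|b|^2$ by Lemma A.1. With (A3) and (A4), it follows that the eigenvalues of $\tilde A$ and $\tilde B$ lie in $[c,C]$. By passing to subsequences, we may assume, here and in Section A.4, that both matrices converge.

Let $\hat X_i$ have the blocks of the $\hat x_k$ as its columns, and put

$$
\hat A=\frac1n\sum_i\hat X_i^{\mathrm T}V_i^{-1}\hat X_i,\qquad \hat B=\frac1n\sum_i\hat X_i^{\mathrm T}V_i^{-1}\Sigma_iV_i^{-1}\hat X_i .
$$

By Lemma A.3 and the Cauchy–Schwarz inequality, replacing $\hat X_i$ by $\tilde X_i$ changes these matrices by $o_P(1)$. They then become averages of independent bounded matrices, so Chebyshev's inequality gives

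$$
\hat A=\tilde A+o_P(1),\qquad \hat B=\tilde B+o_P(1). \tag{A.2}
$$

Since $Q(\beta)=\frac n2\|(I-\Pi)(Y-x^{\mathrm T}\beta)\|_n^2$, we have the identity

$$
n^{-1}\{Q(\beta_0+u)-Q(\beta_0)\}=\tfrac12u^{\mathrm T}\hat Au-S^{\mathrm T}u,\qquad S_k=\langle\hat x_k,\eta+\varepsilon\rangle_n . \tag{A.3}
$$

As $\hat x_k$ is orthogonal to $\tilde\eta$, (A.1) yields $|\langle\hat x_k,\eta\rangle_n|\le\|x_k\|_n\|\eta-\tilde\eta\|_n=o(n^{-1/2})$. Thus $\sqrt nS=\xi_n+o(1)$, where $\xi_n=n^{-1/2}\sum_i\hat X_i^{\mathrm T}V_i^{-1}\varepsilon_i$.

Given the covariates, $\xi_n$ is exactly $N(0,\hat B)$, so its characteristic function is $E\exp(-t^{\mathrm T}\hat Bt/2)$. By (A.2) and bounded convergence,

$$
\sqrt nS\to N(0,\tilde B). \tag{A.4}
$$

Finally, $\hat\beta-\beta_0=\hat A^{-1}S$, and Slutsky's theorem completes the proof. ∎

### A.2. Proof of Theorem 2

The function $f=x^{\mathrm T}(\hat\beta-\beta_0)+\hat g-\tilde\eta$ is the empirical projection of $(\eta-\tilde\eta)+\varepsilon$ onto $\mathcal M_n$. Given the covariates, each coordinate of $\varepsilon$ along a $\|\cdot\|_n$-orthonormal basis of $\mathcal M_n$ has mean zero and variance at most $C/n$. Hence $\|f\|_n^2=O_P(J_n^{-2p}+J_n/n)$.

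By Lemma A.2 the same bound holds for $\|f\|^2$, and by Lemma A.1 it holds for each $|\hat g_l-\tilde\eta_l|^2_{L_2}$. The centering constant satisfies

$$
\Big|n_{\mathrm T}^{-1}\sum_{i,j}\hat g_l(Z_{ijl})\Big|\le C\|\hat g_l-\tilde\eta_l\|_n+\Big|n_{\mathrm T}^{-1}\sum_{i,j}\tilde\eta_l(Z_{ijl})\Big| .
$$

The first term is at most $C(1+\rho_n)^{1/2}|\hat g_l-\tilde\eta_l|_{L_2}$. The second is $O_P(n^{-1/2})$ by Chebyshev's inequality. The theorem now follows from (A.1). ∎

### A.3. Proof of Theorem 3

Let $\tau_n=n^{-1/2}+a_n$. By (A.3), $F(u):=n^{-1}\{Q_{\mathcal P}(\beta_0+u)-Q_{\mathcal P}(\beta_0)\}$ equals

$$
\tfrac12u^{\mathrm T}\hat Au-S^{\mathrm T}u+\bar m\sum_k\{p_k(|\beta_{k0}+u_k|)-p_k(|\beta_{k0}|)\}.
$$

The penalty terms with $k>r$ are nonnegative. For $k\le r$, (B2) and $w_n\to0$ give

$$
\frac{d}{dt}p_k(|\beta_{k0}+t|)=\kappa_{nk}+o(1)\,t,\qquad\text{uniformly in }|t|\le\tau_n^{1/2}. \tag{A.5}
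$$

By the mean value theorem and (A.2), with probability tending to one,

$$
F(u)\ge c|u|^2-(|S|+M\sqrt r\,a_n)|u|\qquad\text{whenever }|u|\le\tau_n^{1/2}.
$$

Let $L$ be a linear subspace of $\mathbb R^{d_1}$. As $F$ is lower semicontinuous, it has a minimizer $\hat u$ on $\{u\in L:|u|\le\tau_n^{1/2}\}$. From $F(\hat u)\le F(0)=0$ and (A.4),

$$
|\hat u|\le c^{-1}(|S|+M\sqrt r\,a_n)=O_P(\tau_n). \tag{A.6}
$$

Since $\tau_n\to0$, with probability tending to one $|\hat u|<\tau_n^{1/2}$, and $\hat u$ is then a local minimizer of $F$ on $L$. Taking $L=\mathbb R^{d_1}$ proves the theorem. ∎

### A.4. Proof of Theorem 4

Write $R(u)=\hat Au-S$ for the gradient of the quadratic part of $F$. By (A.2) and (A.4), $R(\hat u)=O_P(n^{-1/2})$ whenever $\hat u=O_P(n^{-1/2})$.

*Sparsity in (i).* Take $L=\{u:u_{(2)}=0\}$ in Section A.3, so that $\hat u=O_P(n^{-1/2})$ by (A.6). We show that $\hat u$ is a local minimizer on all of $\mathbb R^{d_1}$.

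By (4), there is $c_0>0$ such that, for each large $n$ and all $k>r$, $p_k'\ge2c_0\lambda_k$ on some interval $(0,t_n)$. Hence $p_k(t)\ge2c_0\lambda_kt$ on that interval. Since $\sqrt n\lambda_k\to\infty$, with probability tending to one $|R_k(\hat u)|<c_0\lambda_k$ for all $k>r$. By continuity, these strict inequalities persist on a small ball about $\hat u$. For $u$ in a sufficiently small ball, therefore,

$$
F(u)\ge F(u_{(1)},0)+\sum_{k>r}(2\bar m-1)c_0\lambda_k|u_k|\ge F(\hat u).
$$

Thus $\hat\beta^{\mathrm P}=\beta_0+\hat u$ is a local minimizer of $Q_{\mathcal P}$ with $\hat\beta^{\mathrm P}_{(2)}=0$.

*Sparsity in (ii).* Let $\hat u=O_P(n^{-1/2})$ be any local minimizer of $F$. If $\hat u_k\ne0$ for some $k>r$, stationarity in that coordinate gives $\bar m|p_k'(|\hat u_k|)|=|R_k(\hat u)|$. On $\{|\hat u|\le C/\sqrt n\}$ the left side is at least a constant multiple of $\lambda_k$, while the right side is $o_P(\lambda_k)$. Letting $n\to\infty$ and then $C\to\infty$ shows that $P(\hat u_{(2)}=0)\to1$.

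*Normality.* In either case, with probability tending to one, stationarity in the first $r$ coordinates and (A.5) give

$$
R_{(1)}(\hat u)+\bar m\kappa_n=o_P(n^{-1/2}). \tag{A.7}
$$

Using $\hat u_{(2)}=0$, (A.2) and $\Sigma_\lambda\to0$, we obtain

$$
\sqrt n\{(\tilde A_1+\bar m\Sigma_\lambda)\hat u_{(1)}+\bar m\kappa_n\}=\sqrt nS_{(1)}+o_P(1).
$$

The left side is the expression in (5), and the right side tends to $N(0,\tilde B_1)$ by (A.4). ∎

The derivation of (A.7) uses only the conditions of Theorem 3 and $\hat u=O_P(n^{-1/2})$. The existence of a $\sqrt n$-consistent local minimizer therefore forces $a_n=O(n^{-1/2})$, as claimed in Remark 2.

### A.5. The role of the additional conditions

These examples are not needed for the proofs. In the first two, $m_i=d_1=1$, $X_{ij}=1$, $V_i=\Sigma_i=1$, $\eta_l=0$ and $\beta_0=1$, so that $\psi_1^*=0$.

*Condition (B1) cannot be dropped.* Take $d_2=5$, $q=1$, $p=2$ and $N_n+1=\lceil n^{1/4}\log n\rceil$. Choose sample sizes $n_k$ whose knot spacings $h_k$ are powers of $1/2$, with $h_1\le1/4$, $h_{k+1}\le h_k/4$ and $n_kh_{k+1}\to0$. Let $b_k\ge0$ be the tent function with slopes $\pm1/2$ supported on $[h_k,3h_k]$. Then $\nu(z)=z+\sum_kb_k(z)$ is a bijection of $[0,1]$ with slopes in $[1/2,3/2]$.

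Let $U$ be uniform on $\{u\in[0,1]^5:\sum_lu_l=5/2\}$, and put $Z=(\nu^{-1}(U_1),U_2,\dots,U_5)$. The density of $(U_l,U_{l'})$ at $(s,t)$ is proportional to the density of a sum of three independent uniforms at $5/2-s-t\in[1/2,5/2]$. It is thus bounded above and below, and (A1)–(A5) hold.

For $n=n_k$, consider the additive spline $g(z)=\sum_lz_l+\sum_{j\le k}b_j(z_1)-5/2$. The variable $g(Z)=-\sum_{j>k}b_j(Z_1)$ has negative mean and vanishes unless $Z_1\le3h_{k+1}$. With probability tending to one, $g-Eg(Z)\in G_n^0$ is therefore a nonzero constant on the sample. Then $Q$ is constant and $\hat\beta$ is undetermined. For a strictly increasing penalty, such as SCAD with $\lambda=n^{-1/4}$ plus $t/n$, the only local minimizer of $Q_{\mathcal P}$ is $0$. So Theorems 1, 3 and 4 fail.

*Condition (B2) cannot be dropped.* Take $d_2=1$ and the SCAD penalty with $a\lambda=1-1/n$. Then $a_n=w_n=0$, and all other hypotheses of Theorem 4 hold. Near $u=0$, stationarity reads

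$$
\hat Au+\frac{(-u-1/n)_+}{a-1}=S .
$$

Hence $\sqrt n\hat u$ converges in distribution to $\max(\xi,0)+\frac{a-1}{a-2}\min(\xi,0)$ with $\xi\sim N(0,1)$, which is not normal.

*Part (ii) needs more than (4).* Suppose $r<d_1$. Let $\lambda_k=n^{-1/4}$, and let $p_k$ be $n\lambda_k$ times the SCAD penalty with parameter $1/n$. This penalty satisfies the hypotheses of part (i) and is constant beyond $a/n$. By Theorem 1, with probability tending to one all coordinates of $\hat\beta$ exceed $a/n$ in absolute value. So $\hat\beta$ is a $\sqrt n$-consistent local minimizer of $Q_{\mathcal P}$ with no zero coordinate.
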